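# Conformal continuations of arbitrary order in scalar-tensor gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a smooth vacuum solution of a scalar-tensor theory in $D\ge3$ dimensions can reach a finite-order zero of the nonminimal coupling function $f(\phi)$. No symmetry is assumed, and the zero need not be simple. Such solutions exist if and only if the Brans–Dicke function tends to $-1+1/n$, where the integer $n$ is a positive multiple of the order of the zero, and the potential satisfies $U=O(|f|^{1-2/n})$. The previously classified conformal continuations have $n=1$. We find all analytic solutions near a non-null transition surface. If the surface is a Killing horizon, it is degenerate, and for $D=4$ and spherical topology the analytic solution is unique. For $D\ge4$, a static, spherically symmetric solution has at most one transition sphere. We also give an explicit, twice asymptotically flat vacuum wormhole in which $f\ge0$ everywhere and the scalar field is not a ghost.

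## 1. Introduction

In a scalar-tensor theory (STT) the curvature enters the Lagrangian with a factor $f(\phi)$, and $1/f$ acts as the gravitational constant. The map to the Einstein frame fails where $f=0$. A generic solution is expected to become singular there [1], but some solutions pass smoothly through a transition surface into a new region. This is called a conformal continuation (CC).

Bronnikov [2] studied CCs for static, spherically symmetric vacuum solutions, with a canonical kinetic term and a simple zero of $f$. He obtained three results.

- A continuation through an ordinary sphere (CC-I) exists for any regular potential $U$.
- A continuation through a horizon (CC-II) exists exactly when $D\ge4$, and $U=0$ and $dU/df>0$ at the zero.
- The horizons are arranged as in general relativity with a cosmological constant.

Bronnikov and Chernakova [3] obtained the corresponding continuation conditions for $F(\mathcal R)$ gravity. These existence arguments use formal series whose convergence was not established. Multiple zeros of $f$ in STT were explicitly set aside, and the number of transitions in $D\ge4$ was left open.

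Later work [4, 5] concluded that, if $f$ reaches zero without changing sign, a twice asymptotically flat wormhole requires an electromagnetic field. Regularity conditions at $f=0$ without spherical symmetry were found for a static conformal scalar field in [6]. Perturbations near such surfaces have recently been discussed in [7].

Here we remove both the symmetry assumption and the restriction to simple zeros. The main result, Theorem 1, is a necessary and sufficient condition on the theory. It reveals an infinite sequence of continuations, labelled by the order $n$ to which $f$ vanishes in space-time. For even $n$, gravity has the same sign on both sides of the transition.

Several of our tools are known. The Brans–Dicke values $\omega=-1+1/n$ arise from Kaluza–Klein reduction on $n$ dimensions [8], and a shrinking extra dimension can resolve an Einstein-frame singularity [9]. We prove that smoothness forces these values in an arbitrary STT. A different discrete set of couplings, with $\omega<-3/2$, occurs for cold black holes [10]. Our treatment of horizons follows the method of transverse deformations of Li and Lucietti [11] and Katona and Lucietti [12]; see also [13].

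Sec. 2 gives the field equations, and Sec. 3 reduces them to a normal form near a zero of $f$. Sec. 4 proves the criterion and treats non-null surfaces, null surfaces and horizons in turn. Sec. 5 concerns global properties, and Sec. 6 contains two examples.

"Smooth" means $C^\infty$. As in [2], smoothness is required of both the metric and $\phi$. Space-times are connected, and proofs end with $\square$.

## 2. Field equations

Put $\bar d=D-2\ge1$ and use the signature $(-+\dots+)$. The action is

$$S=\int d^Dx\sqrt{|g|}\,\big[f(\phi)\mathcal R-h(\phi)(\partial\phi)^2-2U(\phi)\big].\tag{1}$$

The functions $f$ and $U$ are smooth. The zeros of $f$ have finite order unless stated otherwise. The function $h$ is smooth, except that at a zero $\phi_0$ of $f$ we only require $(\phi-\phi_0)^jh$ to be smooth for some $j$. This includes the Brans–Dicke parametrization. No sign conditions are imposed.

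A *solution* is a smooth pair $(g,\phi)$ which satisfies, wherever $h$ is finite,

$$f\mathcal R_{\mu\nu}-\nabla_\mu\nabla_\nu f-h\,\phi_{,\mu}\phi_{,\nu}=\frac{\Box f+2U}{\bar d}\,g_{\mu\nu},\tag{2}$$

$$2h\Box\phi+h_\phi(\partial\phi)^2+f_\phi\mathcal R=2U_\phi .\tag{3}$$

The Brans–Dicke function is $\omega=fh/f_\phi^2$. With $b=(D-1)/(D-2)$, the scalar is not a ghost when $\omega+b>0$. In that case, where $f\ne0$, the substitution

$$\bar g=|f|^{2/\bar d}g,\qquad d\psi=\sqrt{\omega+b}\,\frac{df}{f},\qquad V=\frac Uf\,|f|^{-2/\bar d}\tag{4}$$

gives the Einstein-frame Lagrangian $(\operatorname{sign}f)[\bar{\mathcal R}-(\partial\psi)^2-2V]$.

The following theory, with a scalar field $x$ and a positive integer $n$, will serve as a normal form:

$$f=x^n,\qquad h=-n(n-1)x^{n-2},\qquad U=x^nW(x).\tag{5}$$

It has $\omega=-1+1/n$. For $x\neq0$, Eqs. (2) and (3) are equivalent to

$$\mathcal E_{\mu\nu}:=\mathcal R_{\mu\nu}-\frac nx\nabla_\mu\nabla_\nu x-\alpha g_{\mu\nu}=0,\tag{6}$$

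$$\mathcal S:=-\frac{\Box x}{x}-(n-1)\frac{(\partial x)^2}{x^2}-\beta=0,\tag{7}$$

where

$$\alpha=\frac{2W+xW_x}{\bar d+n},\qquad \beta=\alpha-\frac{xW_x}{n},\qquad \bar d\alpha+n\beta=2W.\tag{8}$$

Equivalently, the metric $G=g+x^2dz^2$, with $z\in\mathbb R^n$, has Ricci tensor $\alpha g+\beta x^2dz^2$. The contracted Bianchi identity of $G$ and (8) give, for arbitrary $g$ and $x$,

$$x^{-n}\nabla^\mu(x^n\mathcal E_{\mu\nu})-n\mathcal S\,\frac{x_{,\nu}}x=\tfrac12\partial_\nu(\mathcal E^\mu_\mu+n\mathcal S).\tag{9}$$

In particular, $\mathcal E_{\mu\nu}=0$ implies that $x^2\mathcal S$ is constant, a fact known for warped Einstein metrics [14].

## 3. Properties of solutions near a zero of $f$

In Secs. 3 and 4, $f$ has a zero of order $m$ at $\phi=0$. Since $\omega$ is a smooth function divided by a power of $\phi$, it is either smooth at $0$ or has an infinite limit on each side.

A *transition surface* $\Sigma$ is a connected hypersurface on which $\phi=0$, with $\phi\neq0$ at nearby points off $\Sigma$.

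### 3.1. Behaviour along null geodesics

**Lemma 1.** *Suppose that on a null geodesic of a solution, with affine parameter $s$, we have $\phi(0)=0$ and $\phi(s)\ne0$ for small $s>0$. Then $\phi(s)$ has a zero of finite order $k$, the function $\omega$ is smooth at $\phi=0$, and*

$$\omega(0)=-1+\frac1n,\qquad n=mk.\tag{10}$$

**Proof.** Let a dot denote $d/ds$, and let $P(s)$ be the Ricci tensor contracted twice with the tangent vector. Eq. (2) gives $\ddot f+h\dot\phi^2=Pf$. On a short interval $(0,\delta]$, the function $p=\dot f/f$ therefore obeys

$$\dot p+(1+\omega)p^2=P,\qquad |P|\le C.\tag{11}$$

Below, $c$ and $C$ denote positive constants.

Suppose first that $\lim(1+\omega)\le0$ as $s\to+0$, the value $-\infty$ included. Then $1+\omega\le C|\phi|$. We also have
$$|\phi|\,p=\frac{\phi f_\phi}{f}\,\frac{d|\phi|}{ds},\qquad \frac{\phi f_\phi}{f}\to m.$$
Thus, wherever $p\ge1$, Eq. (11) gives
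$$\frac d{ds}\big(\ln p+Cs+C|\phi|\big)\ge0 .$$
Every maximal interval with $p\ge1$ ends on the right at $p=1$ or at $s=\delta$. Hence $p$ is bounded above on $(0,\delta]$. This contradicts $\ln|f|\to-\infty$.

Therefore $1+\omega\ge c$ for small $s$, and $\dot p\le C-cp^2$. If $p(s)\ge\sqrt{2C/c}$, the same bound holds on all of $(0,s]$, and there $d(1/p)/ds\ge c/2$. It follows that
$$p(s)\le\max\big\{\sqrt{2C/c},\ 2/(cs)\big\}.$$
Integration bounds $|f|$ below by a power of $s$. So $\phi(s)$ has a zero of finite order $k$, and $p-n/s$ is smooth, with $n=mk$. Multiplying (11) by $s^2$ and letting $s\to0$ gives (10). $\square$

By (10), the integers $k$ and $n$ depend only on the theory.

**Lemma 2.** *A solution in which $\phi$ takes the value $0$, but is not identically zero, contains a transition surface. Near any point of a transition surface, $\phi$ is a nonvanishing smooth multiple of the $k$-th power of a defining function of the surface.*

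**Proof.** Any two points can be joined by a broken null geodesic. Hence some null geodesic contains points with $\phi=0$ and points with $\phi\ne0$. Lemma 1 applies at an endpoint of a maximal interval on which $\phi\ne0$.

Include this geodesic in a null congruence with local coordinates $(s,y)$, the endpoint being the origin. Near the origin $\partial_s^k\phi\ne0$. All zeros of $\phi$ are thus isolated on their geodesics and have order $k$ by Lemma 1. They lie on the hypersurface $\partial_s^{k-1}\phi=0$, which is a smooth graph $s=s_0(y)$.

Every nearby geodesic does contain a zero. Otherwise $p$ would be finite on $[-\delta,\delta]$, and (11), with $1+\omega>0$, would give $p(\delta)-p(-\delta)\le2C\delta$. But by continuity in $y$ this difference is close to its value $2n/\delta+O(1)$ on the central geodesic. For small $\delta$ this is a contradiction.

Taylor's formula now gives the stated factorization. At a point of a given transition surface, the same argument applies to any transverse null geodesic. $\square$

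### 3.2. Reduction to the normal form

Assume (10). Then $\omega(0)+b=1/n+1/\bar d>0$. Define $X(\phi)$ by

$$\frac{X_\phi}{X}=\frac{f_\phi}{mf}\left[\frac{\omega+b}{\omega(0)+b}\right]^{1/2},\qquad \frac{|f|}{|X|^m}\to1\quad\text{as }\phi\to0.\tag{12}$$

The right-hand side of the first equation is $1/\phi$ plus a smooth function. We may therefore take $X/\phi$ smooth and positive, so that $\phi\mapsto X$ is a local diffeomorphism. Put

$$X=\pm x^k,\qquad \Omega^{\bar d}=\frac{|f|}{|X|^m},\qquad \tilde g=\Omega^2g,\qquad W(x)=\frac{U}{f\Omega^2}.\tag{13}$$

For odd $k$ we take the plus sign. For even $k$ the sign is that of $\phi$ near $\Sigma$; either is allowed, and we regard it as fixed.

The factor $\Omega$ is smooth, positive and equal to $1$ on $\Sigma$. By Lemma 2, $x$ can be chosen locally as a smooth function with $dx\ne0$ on $\Sigma$. The Einstein-frame quantities (4) become
$$\bar g=|x|^{2n/\bar d}\tilde g,\qquad d\psi=n\sqrt{\omega(0)+b}\;\frac{dx}{x},\qquad V=W|x|^{-2n/\bar d}.$$
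These are exactly the Einstein-frame quantities of the theory (5).

Consequently, solutions near a transition surface correspond to smooth pairs $(\tilde g,x)$ which obey (6) and (7) for $x\ne0$ and have $dx\neq0$ at $x=0$. In an analytic theory the correspondence preserves analyticity. In Sec. 4 we work with $\tilde g$ and omit the tilde.

## 4. Conformal continuation conditions

### 4.1. The general criterion

**Theorem 1.** *Let $D\ge3$, and let $f$ have a zero of order $m$ at $\phi=0$. There is a solution in which $\phi$ takes the value $0$ without being identically zero **if and only if**:*

*(a) $\omega\to-1+1/n$ as $\phi\to0$, where $n=mk$ and $k$ is a positive integer;*

*(b) $U=O(|f|^{1-2/n})$ as $\phi\to0$.*

*Every such solution contains a transition surface. Every transition surface $\Sigma$ has the following properties:*

*(c) $\phi$ and $f$ vanish on $\Sigma$ to orders exactly $k$ and $n$;*

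*(d) $\Sigma$ is totally umbilic and does not change its causal character;*

*(e) for $n\ge2$, $\Sigma$ is timelike, null or spacelike according as the limit $w_2$ of $|f|^{2/n}U/f$ on $\Sigma$ is negative, zero or positive.*

*For $n=1$ all three causal types occur.*

**Proof. Necessity.** Lemmas 1 and 2 give (a), (c) and the existence of $\Sigma$. The trace of (6) reads $Dx\alpha=x\mathcal R-n\Box x$, so $x\alpha$ is bounded. By (8),
$$(x^2W)_x=(\bar d+n)x\alpha .$$
Hence $x^2W$ is bounded, which is (b).

Since $x^nW$ is smooth, (b) makes $x^2W$ smooth, and

$$W=\frac{w_2}{x^2}+\frac{w_1}{x}+w_0+O(x).\tag{14}$$

For $n=1$ we have $w_2=0$. The functions $x\alpha$ and $x^2\beta$ are smooth. Multiplying (6) by $x$ and (7) by $x^2$, we find on $\Sigma$

$$\nabla_\mu\nabla_\nu x=-a\,g_{\mu\nu},\qquad a=\frac{w_1}{n(\bar d+n)},\tag{15}$$

$$n(n-1)\,\varepsilon=-2w_2,\qquad \varepsilon:=(\partial x)^2\big|_\Sigma .\tag{16}$$

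By (15), the second fundamental form of $\Sigma$ is proportional to its induced metric. Also, the gradient of $(\partial x)^2$ on $\Sigma$ is $-2a\,dx$, so $\varepsilon$ is constant. Umbilicity and causal character are conformally invariant, which proves (d). Eq. (16) gives (e).

**Sufficiency.** Conditions (a) and (b) give the normal form with (14). For each $\varepsilon\ne0$ allowed by (16), a solution is constructed in Sec. 4.2. For $w_2=0$, a solution with $\varepsilon=0$ is constructed in Sec. 4.3. Together these cover all cases. $\square$

**Corollary.**

*(i) Let $h\equiv1$, as in [2], and let $f$ be any smooth function with $f(0)=0$. A solution with nonconstant $\phi$ can reach $\phi=0$ if and only if either the zero is simple or, for some positive integer $k$,*
$$f=-\frac{k}{2(2k-1)}\,\phi^2+O(\phi^3),\qquad U=O(|\phi|^{2-2/k}).$$

*(ii) In Brans–Dicke theory, $f=\phi$ and $h=\omega/\phi$, a nonconstant $\phi$ can vanish exactly in the following cases: $\omega=0$ or $-1/2$ with any $U$; and $\omega=-2/3,-3/4,\dots$ with $U(0)=0$.*

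*(iii) In $F(\mathcal R)$ gravity, a nonconstant curvature can reach a finite-order zero of $F'$ if and only if the zero is simple.*

**Proof.** For (iii), take $\phi=\mathcal R$, $f=F'$, $h=0$ and $2U=\phi F'-F$. Then $\omega=0$, which forces $n=m=1$. Item (ii), and item (i) for $m\le2$, are direct substitutions in Theorem 1.

It remains to exclude $f=O(\phi^3)$ in (i), including zeros of infinite order. Take a null geodesic as in Lemma 1, and put $M(s)=\max_{[0,s]}|\phi|$. Integrate $\ddot f+\dot\phi^2=Pf$ twice and use the Cauchy–Schwarz inequality. For $0<s'<s$ this gives
$$\frac{s-s'}{s'}M(s')^2\le\int_0^s(s-t)\dot\phi^2dt\le CM(s)^3 .$$
Thus $M_i=M\big(s(1+2^{-i})/2\big)$ obeys $M_{i+1}^2\le4C\,2^iM_i^3$. For small $s$, induction gives $M_i\le2^{-i}M_0$. Hence $M(s/2)=0$, a contradiction. $\square$

Item (iii) was known in static spherical symmetry [3]. The relation in (i) between the coupling and the exponent $k$ also appears in the flat-space stealth fields of [15], which require special potentials.

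For the constructions we need a classical fact of Briot–Bouquet type.

**Lemma 3.** *Let $\mathbf F(s,\mathbf v)$ be smooth, with $\mathbf F(0,\mathbf v_0)=0$. Suppose that all eigenvalues of $J=\partial_{\mathbf v}\mathbf F(0,\mathbf v_0)$ have real parts less than $1$. Then $s\,d\mathbf v/ds=\mathbf F$ has a smooth solution near $s=0$ with $\mathbf v(0)=\mathbf v_0$. It is analytic if $\mathbf F$ is.*

**Proof.** With $\mathbf v=\mathbf v_0+s\mathbf z$, the equation becomes $s\mathbf z_s+(1-J)\mathbf z=\mathbf G_0+s\mathbf G(s,\mathbf z)$, where $\mathbf G_0$ is constant and $\mathbf G$ is smooth. It is solved by a fixed point of
$$\mathbf z=(1-J)^{-1}\mathbf G_0+s\,\Xi,\qquad \Xi(s)=\int_0^1t^{1-J}\,\mathbf G\big(ts,\mathbf z(ts)\big)\,dt .$$
This map is a contraction on a short interval or, in the analytic case, on a small complex disc. Since $\mathbf z_s=\mathbf G-(1-J)\Xi$, a solution of class $C^j$ is of class $C^{j+1}$. $\square$

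### 4.2. Continuation through a non-null surface (CC-I)

**Theorem 2.** *Assume (a) and (b), and let $\varepsilon\ne0$ satisfy (16). Let $\gamma_0$ be a metric in $D-1$ dimensions, Lorentzian if $\varepsilon>0$ and Riemannian if $\varepsilon<0$.*

*(i) If the theory and $\gamma_0$ are analytic, there is a locally unique analytic solution with a transition surface having induced metric $\gamma_0$ and $(\partial x)^2=\varepsilon$. In Gaussian coordinates, any smooth solution with these data has the same Taylor series on the surface.*

*(ii) If the theory is only smooth, a solution with these data exists whenever $\gamma_0$ is a product of metrics of constant curvature.*

**Proof.** Put $\sigma=\operatorname{sign}\varepsilon$. In Gaussian coordinates,
$$g=\sigma\,d\tau^2+\gamma(\tau,y),\qquad x=\sqrt{|\varepsilon|}\,\tau\,e^{\xi},\qquad \xi=\tau\eta .$$
Let a prime denote $\partial_\tau$. Put $L=\frac12\gamma^{-1}\gamma'$, $\theta=\operatorname{tr}L$ and $\mu=\xi'$. Let $\mathcal D$ and $\Delta$ be the connection and Laplacian of $\gamma$. The tangential part of (6), with one index raised, and Eq. (7) are

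$$L'+\Big(\frac n\tau+\theta+n\mu\Big)L=\sigma\big[\mathrm{Ric}(\gamma)-n(\mathcal D\mathcal D\xi+\mathcal D\xi\otimes\mathcal D\xi)-\alpha\big],$$

$$\mu'+\frac{n-1}{\tau^2}+\frac{\theta+2n\mu}{\tau}+\mu(\theta+n\mu)=-\sigma\big[\Delta\xi+n(\mathcal D\xi)^2+\beta\big].$$

By (16), $-\sigma\beta$ equals $(n-1)e^{-2\tau\eta}/\tau^2$ plus a term with at most a simple pole. The double poles therefore cancel, and we obtain

$$\begin{aligned}
\tau\gamma'&=2\tau\gamma L, &\qquad \tau L'+nL&=c_1+\tau(\dots),\\
\tau\eta'+\eta-\mu&=0, &\qquad \tau\mu'+\theta+2(n-1)\eta+2n\mu&=c_2+\tau(\dots),
\end{aligned}\tag{17}$$

with constants $c_1,c_2$ and regular omitted terms.

Second $y$-derivatives act only on $\gamma$ and $\xi$. Add $\partial_y\gamma$ and $\partial_y\xi$ as unknowns, with the equations $(\partial_y\gamma)'=2\partial_y(\gamma L)$ and $(\partial_y\xi)'=\partial_y\mu$. The values of $L,\eta,\mu$ at $\tau=0$ are fixed by (17). After subtracting all initial values, the system takes the Fuchsian form (cf. [16])

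$$\tau\mathbf v'+\mathcal N\mathbf v=\tau\,\mathbf F(\tau,y,\mathbf v,\partial_y\mathbf v),\qquad\mathbf v|_{\tau=0}=0.\tag{18}$$

The matrix $\mathcal N$ is constant, with eigenvalues $0$, $n$, $2$ and $2n-1$.

The coefficient of $\tau^j$ in $\mathbf v$ is $(j+\mathcal N)^{-1}$ times the coefficient of $\tau^{j-1}$ in $\mathbf F$. So the Taylor series is unique. The entries of $(j+\mathcal N)^{-1}$ are bounded by $C/j$ for $j\ge1$. In the analytic case the series is therefore majorized by the solution of $\mathbf v'=\widehat{\mathbf F}$ with zero data, where each component of $\widehat{\mathbf F}$ is $C$ times the sum of majorants of the components of $\mathbf F$. That solution is analytic by the Cauchy–Kovalevskaya theorem, so our series converges.

In case (ii), give each factor of $\gamma_0$ a scale factor depending only on $\tau$, and take $\xi=\xi(\tau)$. Then (17) is an ordinary system, and Lemma 3 applies.

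It remains to show that $\mathcal P=\mathcal E_{\tau\tau}$ and $\mathcal J_i=\mathcal E_{\tau i}$ vanish. With $\Theta=n/\tau+\theta+n\mu$, the identity (9) gives
$$\mathcal P'+2\Theta\mathcal P=-2\sigma e^{-n\xi}\mathcal D^i(e^{n\xi}\mathcal J_i),\qquad \mathcal J_i'+\Theta\mathcal J_i=\tfrac12\partial_i\mathcal P .$$
The function $\mathcal P$ has at most a simple pole. The form $\mathcal J$ has none, since $x'$ is constant on $\Sigma$. If $\tau^j$ is the lowest power present in either, their coefficients obey $(j+2n)\mathcal P_j=0$ and $(j+n)\mathcal J_j=0$. Hence both series vanish.

In case (ii), $\mathcal J=0$ by symmetry. A nonzero $\mathcal P$ would then grow like $|\tau|^{-2n}$, which is excluded. $\square$

The choice $\Sigma=\mathbb R\times\mathbb S^{\bar d}$ with $n=1$ gives the CC-I of [2], now with a proof of convergence. For spacelike $\Sigma$, the role of $\gamma_0$ as the free datum parallels the theory of isotropic singularities [17].

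### 4.3. Continuation through a null surface

Let $w_2=0$. We construct a smooth solution of the form
$$g=2N\,dv\,dr-NC\,dv^2+e^{2u}dy^2,\qquad x=r\,e^{-\bar du/n},\qquad y\in\mathbb R^{\bar d},$$
where $N,C,u$ are functions of $(v,r)$. The quantities $\hat W=rW(x)$ and $\hat\alpha=r\alpha(x)$ are smooth functions of $(r,u)$.

The $rr$ and $yy$ components of (6), together with (7), are equivalent to

$$\begin{gathered}
(\ln N)_r=-\frac{2\bar d}{n}u_r+\frac{\bar d(\bar d+n)}{n^2}\,ru_r^2,\qquad n(r^{n-1}C)_r=-2r^nNW,\\
2u_{rv}+\frac nru_v+r^{-n}(r^nCu_r)_r=-N\alpha .
\end{gathered}\tag{19}$$

In the spirit of Christodoulou's reduction [18], take $\zeta=2ru_r+nu$ as the unknown. At each $v$, put
$$u=\frac12\int_0^1t^{n/2-1}\zeta(tr)\,dt,\qquad \ln N=-\frac{2\bar d}nu+\frac{\bar d(\bar d+n)}{n^2}\int_0^r t\,u_r(t)^2dt,$$
$$C=rc,\qquad c=-\frac2n\int_0^1t^{n-1}(N\hat W)(tr)\,dt .$$
The first two equations in (19) then hold. The third becomes a transport equation with no singular coefficient:

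$$\zeta_v+\frac{rc}2\,\zeta_r=-N\hat\alpha+\Big(\frac{nc}4+\frac{N\hat W}n\Big)(\zeta-nu).\tag{20}$$

The averaging operators are bounded on every space $C^j$. The integral in $\ln N$ gains back the derivative in $u_r$, and $2ru_r=\zeta-nu$. Consequently, for $\zeta$ in a bounded set of $C^1$, both $c$ and the right-hand side of (20) have two properties:

- their $C^j$ norms are at most a constant times $1+\|\zeta\|_{C^j}$, for each $j\ge1$;
- they are Lipschitz functions of $\zeta$ in the supremum norm.

Prescribe any smooth $\zeta(0,r)$ and iterate, at each step solving the linear transport equation whose coefficients come from the preceding iterate. Use a small domain $|r|\le\delta-K|v|$, where $K$ bounds the speed. For small $|v|$ the iterates stay bounded in $C^1$. Gronwall's inequality then bounds them in every $C^j$ on the same domain, and the Lipschitz estimate makes them converge. The limit is smooth in $r$, and hence in $v$ by (20).

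The remaining part of $\mathcal E$ has the form $e_1g_2+e_2\,dv^2$, where $g_2$ is the $(v,r)$ part of $g$. Identity (9) gives $e_1=0$ and $(r^ne_2)_r=0$. At $r=0$ we have $C=0$, so $g_{vv}=\nabla_v\nabla_vx=0$, and hence $re_2\to0$. Thus $e_2=0$.

The surface $r=0$ is null because $g^{rr}=C/N$. This completes the sufficiency proof for Theorem 1.

### 4.4. Continuation through a horizon (CC-II)

Now let $\Sigma$ be a Killing horizon of a Killing field $K$ that preserves $\phi$. We assume that $K\ne0$ on $\Sigma$ and that $\Sigma$ has a compact connected cross-section $S$. The field $K$ need not be hypersurface-orthogonal.

**Theorem 3.** *Let $D\ge4$.*

*(i) If such a transition surface exists, then $U/f$ has a finite limit $w_0$ and the horizon is degenerate. For $D=4$, the section $S$ has constant Gaussian curvature $2w_0/(n+2)$.*

*(ii) A solution with $S$ of constant positive curvature exists if and only if (a) holds and $0<w_0<\infty$. There is then a Kantowski–Sachs solution in which $\Sigma$ is a double horizon between two T-regions (regions where $K$ is spacelike).*

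*(iii) Every solution with such a section has, in suitable coordinates, the same Taylor series on $\Sigma$ as this Kantowski–Sachs solution. If the theory and the solution are analytic, the two coincide near $S$.*

For $D=4$, therefore, spherical topology of $S$ alone forces an analytic solution to be spherically symmetric near $S$.

**Proof of (i).** A Killing horizon is null and totally geodesic, so $\varepsilon=a=0$. By (15) and (16), $W$ is smooth and $\nabla\nabla x=0$ on $\Sigma$. Put
$$\lambda=\alpha(0)=\beta(0)=\frac{2w_0}{\bar d+n}.$$

On $\Sigma$, $\nabla x$ is a nonzero multiple of $K$, with a factor constant along $K$. Hence $\nabla_KK=0$, and the horizon is degenerate. In Gaussian null coordinates with $K=\partial_v$,

$$g=2\,dv\,dr+r^2F\,dv^2+2rH_A\,dv\,dy^A+\gamma_{AB}\,dy^Ady^B,\qquad x=rY,\tag{21}$$

where $F,H,\gamma,Y$ depend on $(r,y)$. We may take $Y>0$.

Let $Q=1/Y|_{r=0}$. The $rA$ component of $\nabla\nabla x=0$ gives $H=-2\,dQ/Q$ at $r=0$. Substitute $r\to\delta r$ and $v\to v/\delta$, and divide $x$ by $\delta$. This replaces $\alpha(x),\beta(x)$ in the equations by $\alpha(\delta x),\beta(\delta x)$. The limit $\delta\to0$ solves (6) and (7) with $\alpha=\beta=\lambda$. With $r=Q^2\rho$, it is
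$$g=Q^2\big(2\,dv\,d\rho+Q^2F\rho^2dv^2\big)+\gamma,\qquad x=Q\rho .$$
The $AB$ component of (6) is therefore

$$\mathrm{Ric}(\gamma)-(n+2)\frac{\mathcal D\mathcal DQ}{Q}=\lambda\gamma .\tag{22}$$

Case, Shu and Wei [19] proved that on a compact two-dimensional manifold every positive solution $Q$ of (22), with $\lambda$ constant, is constant. This proves (i).

**Proof of (ii).** If $\mathrm{Ric}(\gamma)=\kappa\gamma$, the trace of (22) is $(n+2)\Delta Q=\bar d(\kappa-\lambda)Q$. Integration gives $\kappa=\lambda$, and then $Q$ is constant. So $w_0>0$ is necessary.

Conversely, let $\lambda>0$ and $\mathrm{Ric}(\gamma)=\lambda\gamma$. Take
$$g=-A(q)\,dv^2+2\,dv\,dq+R(q)^2\gamma,\qquad x=x(q).$$
With a prime now denoting $d/dq$, Eq. (6) reduces to
$$\bar d\frac{R''}R+n\frac{x''}x=0,\qquad (x^nR^{\bar d}A')'=-2x^nR^{\bar d}\alpha,\qquad (x^nR^{\bar d-1}AR')'=x^nR^{\bar d}\Big(\frac\lambda{R^2}-\alpha\Big).$$
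Write $x=qx_1$, $x'=x_2$, $A=-q^2A_1$, $A'=-2qA_2$, $R=1+qR_1$ and $R'=R_2$. Then

$$\begin{aligned}
qx_1'&=x_2-x_1,& qx_2'&=O(q),\\
qA_1'&=2(A_2-A_1),& qA_2'&=\lambda-\Big(1+\frac{nx_2}{x_1}\Big)A_2+O(q),\\
qR_1'&=R_2-R_1,& qR_2'&=\frac{\alpha_x(0)x_1+2\lambda R_1}{A_1}-\Big(\frac{2A_2}{A_1}+\frac{nx_2}{x_1}\Big)R_2+O(q).
\end{aligned}$$

Each $O(q)$ is $q$ times a smooth function of $q$ and the unknowns. At $q=0$ the right-hand sides vanish for
$$x_1=x_2=1,\qquad A_1=A_2=\frac\lambda{n+1},\qquad R_1=R_2=-\frac{(n+1)\alpha_x(0)}{n\lambda}.$$

The Jacobian is block triangular. Its eigenvalues are $0,-1,-2,-(n+1)$ and the roots of $z^2+(n+3)z-n$. These roots are real and less than $1$, so Lemma 3 gives a solution of (6). By (9), $x^2\mathcal S$ is constant. It vanishes at $q=0$, so (7) also holds. Finally, $A\approx-\lambda q^2/(n+1)$, which is a double horizon between T-regions.

**Proof of (iii).** Since $Q$ is constant, we can rescale $K$ so that $Y=1$ and $H=0$ at $r=0$. Eq. (7) then gives $F=\lambda/(n+1)$ there. Choose units in which $\lambda=n+1$.

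Moving the section to $v=\chi(y)$ changes $\partial_r\gamma|_{r=0}$ by $-2\mathcal D\mathcal D\chi$ (cf. [11, 12]). By solving a Poisson equation, we make the trace of $\partial_r\gamma|_{r=0}$ constant. For an analytic solution the resulting section is analytic.

Suppose that two such solutions have the same Taylor coefficients of $(F,H,\gamma,Y)$ below order $j\ge1$. Denote the differences of their coefficients of $r^j$ by $(\bar F,\bar H,\bar\gamma,\bar Y)$. We show that these vanish.

Apply the scaling used in (i) to both solutions and subtract the equations at order $\delta^j$. The values of $\alpha$ and $\beta$ for the two solutions differ only at order $\delta^{j+1}$. So the differences solve the linearization of $\mathrm{Ric}(G)=\lambda G$. For $r>0$, put $r=e^\tau$, $t=v-1/r$ and $\vartheta=e^\tau dt$. The background and the perturbation are
$$G=-d\tau^2+e^{2\tau}(dt^2+dz^2)+\gamma,$$
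$$e^{j\tau}\big[\bar F(\vartheta-d\tau)^2+2\bar H(\vartheta-d\tau)+\bar\gamma+2\bar Ye^{2\tau}dz^2\big].$$
The parts that are odd and even under $t\to-t$ solve the linearized equations separately.

*Odd part.* This is a Kaluza–Klein potential $e^{(j-1)\tau}(\bar H-\bar F\,d\tau)$ for the direction $t$. It obeys Maxwell's equations in $(\tau,y)$ with weight $e^{(n+3)\tau}$. With $E=(j-1)\bar H+d\bar F$, they give
$$(j+n+2)E_A=\mathcal D^B(d\bar H)_{BA}.$$
Contracting with $E^A$ and integrating over $S$, we obtain
$$(j+n+2)\int_S E_AE^A+\frac{j-1}2\int_S(d\bar H)_{AB}(d\bar H)^{AB}=0 .$$
Hence $E=0$. Contracting instead with $\bar H^A$ and integrating then gives $d\bar H=0$.

*Even part.* Add the Lie derivative of $G$ along $e^{j\tau}(T\partial_\tau+Z)$, where $T=\bar F/(2j)$ and $jZ_A=\partial_AT+\bar H_A$. This removes the $d\tau$ terms and leaves
$$e^{j\tau}\big[2a_1\vartheta^2+2a_2e^{2\tau}dz^2+\mathcal K\big],$$
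$$a_1=\tfrac12\bar F+T,\qquad a_2=\bar Y+T,\qquad \mathcal K=\bar\gamma+\mathcal L_Z\gamma .$$
Put $\nu=a_1+na_2+\frac12\operatorname{tr}\mathcal K$. The $tt$, $zz$ and $\tau\tau$ equations are

$$\big[j(j+\lambda)-\Delta\big]a_i+j\nu=0\quad(i=1,2),\qquad j\nu=-2(a_1+na_2).\tag{23}$$

Subtracting the first two gives $a_1=a_2$. Therefore
$$-\Delta a_1=\big[2\lambda-j(j+\lambda)\big]a_1 .$$
For $j\ge2$ the bracket is negative. For $j=1$ it equals $n$, which lies strictly between $0$ and $\lambda$. The nonzero eigenvalues of $-\Delta$ on $S$ are at least $\bar d\lambda/(\bar d-1)>\lambda$. In every case, then, $a_1=a_2=0$ and $\operatorname{tr}\mathcal K=0$.

The $\tau A$ equation now says that $\mathcal K$ is divergence-free, and the $AB$ equation becomes
$$\Big[-\Delta+\frac{2\lambda}{\bar d-1}+j(j+\lambda)\Big]\mathcal K=0 .$$
The operator is positive, so $\mathcal K=0$.

Together these results give $\bar F=\bar Y=0$, $(j-1)\bar H=0$ and $\bar\gamma=-\mathcal L_Z\gamma$ with $jZ=\bar H$. For $j\ge2$ all differences vanish.

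For $j=1$, the closed form $\bar H$ is exact, $\bar H=d\chi$, because $S$ has a finite fundamental group. Then $\operatorname{tr}\bar\gamma=-2\Delta\chi$ is constant by our choice of section. Thus $\chi$ is constant, and again all differences vanish. Induction on $j$ completes the proof. $\square$

The formal value $n=0$ corresponds to general relativity. There the constant mode survives at $j=1$ and produces the extremal Schwarzschild–de Sitter solution [12]. A transition horizon has no such mode.

We have not classified the null transition surfaces that are not Killing horizons. Sec. 4.3 only establishes the existence of null transition surfaces.

## 5. Global properties of conformally continued solutions

We return to the original Jordan metric and consider static, spherically symmetric solutions, including their T-regions:

$$g=-A(q)\,dv^2+2\,dv\,dq+R(q)^2d\Omega_{\bar d}^2,\qquad\phi=\phi(q).\tag{24}$$

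Here $q$ ranges over an interval on which $R>0$. Put $B=A/R^2$. The difference of the temporal and angular components of (2) is the equation for $B$ used in [2]. It can be written as

$$\big(fR^{\bar d+2}B'\big)'=-2(\bar d-1)fR^{\bar d-2}.\tag{25}$$

**Theorem 4.** *Let $D\ge4$, and consider a solution (24) on which $f$ is not identically zero.*

*(i) There is at most one sphere $q=q_0$ on which $f=0$.*

*(ii) If this sphere exists, it is the only critical point of $B$ and its global maximum, and*

$$R^4B''\big|_{q_0}=-\frac{2(D-3)}{n+1}.\tag{26}$$

*The solution then has no regular centre.*

*(iii) In all cases, either there are at most two horizons, all simple, with a static region between them if there are two; or there is one double horizon between two T-regions.*

**Proof.** If $f\ne0$ on $(q_0,q_1)$ and $f=0$ at both ends, integration of (25) gives $\int fR^{\bar d-2}dq=0$, which is impossible. So a maximal interval with $f\ne0$ has at most one endpoint $q_0$ inside the range of $q$.

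The coordinate $q$ is an affine parameter on the radial null geodesics $v=\mathrm{const}$. By Lemma 1, such an endpoint is an isolated zero of $f$, of order $n$. The adjacent interval on its other side also has no second interior endpoint. This proves (i).

Integrating (25) from $q_0$ gives
$$R^{\bar d+2}B'=-\frac{2(\bar d-1)}{f}\int_{q_0}^qfR^{\bar d-2}dq .$$
Thus $B'$ has the sign of $q_0-q$, and the limit $q\to q_0$ gives (26). At a regular centre $B\to+\infty$, which contradicts $B\le B(q_0)$. This proves (ii).

If $f$ has no zero, (25) shows that $|f|R^{\bar d+2}B'$ has a negative derivative. So in every case $B$ has at most one critical point, and that point is a nondegenerate maximum. The horizons are the zeros of $B$, which gives (iii). $\square$

Item (iii) is Theorem 5 of [2] without its assumptions $h>0$ and $f_\phi^2(\omega+b)>0$. Item (i) rules out the multiple continuations left open there for $D\ge4$. The restriction on dimension is sharp, since [2] contains an infinite chain of transitions in $D=3$.

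By (ii), a transition sphere in a static region is the only photon sphere of the solution. Eq. (26) shows that $n$ can be read off from the metric alone.

## 6. Examples

Both examples have $D=4$ and $f=\phi^2$, with $m=n=2$. Gravity has the normal sign on both sides of the transition.

### 6.1. A wormhole with nonnegative $f$

Consider the theory

$$f=\phi^2,\qquad h=\frac{10\phi^2-6}{3-\phi^2},\qquad U=-\frac{2(1-\phi^2)^5(6-\phi^2)}{3(3-\phi^2)^3},\tag{27}$$

which is analytic for $\phi^2<3$. It has
$$2\omega+3=\frac{2(3+\phi^2)}{3-\phi^2}\ge2,\qquad\omega(0)=-\frac12 ,$$
so the scalar is not a ghost. Since $w_2=U(0)=-4/27$, Theorem 1 says that its transition surfaces are timelike.

An exact solution of the form (24), with $-1<\phi<1$, is

$$A=\frac{4-\phi^2}3,\qquad R=\frac1{1-\phi^2},\qquad\frac{d\phi}{dq}=\frac{(1-\phi^2)^2}{3-\phi^2}.\tag{28}$$

To check it, write the independent components of (2) as
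$$f''+h\phi'^2+\frac{2fR''}R=0,\qquad(fR^4B')'=-2f,\qquad\big[R^2(fA)'\big]'=-2R^2U .$$
They follow by one differentiation of
$$f'=2\phi\phi',\qquad R'=\frac{2\phi}{3-\phi^2},\qquad fR^4B'=-\frac{2\phi^3}{1-\phi^2},\qquad R^2(fA)'=\frac{4\phi(2-\phi^2)}{3(3-\phi^2)} .$$
Eq. (3) follows from the Bianchi identity, because $\phi'\ne0$.

As $\phi\to\pm1$, we have $q\to\pm\infty$, $R\to\infty$, $R'\to\pm1$ and $A=1+1/(3R)\to1$. The solution is therefore an analytic wormhole with two flat ends and no horizon. The coupling $f=1-1/R$ is positive everywhere except on the throat $R=1$.

Thus twice asymptotically flat wormholes with $f\ge0$ and a non-ghost scalar do exist in vacuum. The argument of [4, 5] placed the zero of $f$ at the second infinity and so did not cover a double zero on a regular sphere. The no-go theorem of [4] for strictly positive $f$ is unaffected. We make no claim about the stability of (28).

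### 6.2. A rigid transition horizon

Take $f=\phi^2$, $h=-2$ and $U=\Lambda\phi^2$ with $\Lambda>0$. This is the normal form (5) with $W=\Lambda$ and $\lambda=\Lambda/2$. Eqs. (6) and (7) are solved by
$$g=\frac\Lambda6q^2dv^2+2\,dv\,dq+\frac2\Lambda\,d\Omega_2^2,\qquad\phi=q .$$
The metric is the product of two-dimensional de Sitter space and a sphere. By Theorem 3, every analytic solution of this theory with a transition horizon of spherical topology coincides with this one near a cross-section of the horizon.
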